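\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\res{\mathrm{res}}
\def\ex{\mathrm{ex}}
\def\HH{\mathcal{H}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}

\title{Minimum transversals and Ramsey properties of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sparse random analogues of the theorems of Ramsey and Tur\'an are often deduced from the hypergraph container theorem, which then carries nearly all of the difficulty. This is how Hancock, Staden and Treglown obtained their resilience version of the random Ramsey theorem. We give a short, self-contained proof of their result at full strength.
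\begin{itemize}
\item The containers are defined by one formula, in terms of the expected transversal number of a random set. They need no induction, iteration or conditioned measure.
\item The only tools are the inequalities of Cauchy--Schwarz and Chernoff.
\item The argument includes a one-page proof of the general container theorem of Balogh, Morris and Samotij.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A container theorem finds, inside each independent set $I$ of a hypergraph, a small \emph{fingerprint} $S$ such that the rest of $I$ lies in a \emph{container}: a set which spans few edges and depends on $S$ alone. The idea originates with Kleitman and Winston~\cite{kw}, and general theorems of this kind were established by Balogh, Morris and Samotij~\cite{bms} and by Saxton and Thomason~\cite{st}. Many results on random structures follow quickly once such a theorem is granted. Here we take one of these results, which contains both the random Ramsey theorem and the random Tur\'an theorem, and give a proof that is short even with the construction of the containers included.

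\subsection{Resilience of Ramsey properties}

Let $H_1,\dots,H_r$ be $k$-uniform hypergraphs, or \emph{$k$-graphs}. A $k$-graph is \emph{$(H_1,\dots,H_r)$-Ramsey} if its edges cannot be split into classes $I_1,\dots,I_r$ with each $I_i$ being $H_i$-free. Write $\ex^r(n;H_1,\dots,H_r)$ for the largest number of edges in an $n$-vertex $k$-graph without this property, and set
$$
\pi(H_1,\dots,H_r):=\lim_{n\to\infty}\ex^r(n;H_1,\dots,H_r)\Big/\binom nk .
$$
(The limit exists; see Section~\ref{supersec}.) The \emph{resilience} $\res(G,\mathcal P)$ is the least number of edges whose removal from $G$ destroys the property $\mathcal P$. We are interested in the random $k$-graph $G^{(k)}_{n,p}$, which contains each $k$-subset of $[n]$ independently with probability $p$. The relevant range of $p$ is governed by the \emph{$k$-density}, which for a $k$-graph $H$ with at least two edges is
$$
m_k(H):=\max\left\{\frac{e(H')-1}{v(H')-k}: H'\subseteq H,\ v(H')>k\right\}.
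$$

R\"odl and Ruci\'nski~\cite{rr} showed that, for $k=2$ and $p>Cn^{-1/m_k(H)}$, the random graph is $(H,\dots,H)$-Ramsey with high probability. This was extended to all $k$ by Friedgut, R\"odl and Schacht~\cite{frs} and by Conlon and Gowers~\cite{cg}. The analogue of Tur\'an's theorem in the same range is due to Schacht~\cite{schacht} and, for strictly balanced $H$, to Conlon and Gowers~\cite{cg}. Hancock, Staden and Treglown found the following common generalisation.

\begin{theorem}[\cite{hst}, Theorem~1.7]\label{main}
Fix integers $r\ge1$ and $k\ge2$, and $k$-graphs $H_1,\dots,H_r$, each having a vertex of degree at least two, with $m_k(H_1)\ge\dots\ge m_k(H_r)$. For every $\delta>0$ there is $C>0$ such that, whenever $p>Cn^{-1/m_k(H_1)}$,
$$
\lim_{n\to\infty}\PP\left[\frac{\res\big(G^{(k)}_{n,p},(H_1,\dots,H_r)\text{-Ramsey}\big)}{e\big(G^{(k)}_{n,p}\big)}=1-\pi(H_1,\dots,H_r)\pm\delta\right]=1 .
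$$
\end{theorem}

\subsection{Earlier proofs}

The proof in~\cite{hst} quotes the container theorem of~\cite{bms}, bounds the size of the containers by supersaturation, and finishes with a union bound over fingerprints. The last two steps are routine, so the complexity of a complete proof lies in the first.

That step has been simplified several times. Bernshteyn, Delcourt, Towsner and Tserunyan~\cite{bdtt} gave a non-algorithmic proof of a container theorem. Nenadov and Pham~\cite{np} gave a short proof by induction on the uniformity. Each step of their induction runs a greedy process and ends in a case distinction, and the resulting lemma is then iterated. Campos and Samotij~\cite{cs} gave two short proofs which avoid the iteration. A different route to results of this type goes through dense models, for which Nenadov~\cite{nen} has recently found a simplified argument. It combines the deletion method, sampling, an energy increment and Janson's inequality, and it gives counting information that we do not obtain.

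The work closest to ours, and the simplest earlier route to Theorem~\ref{main} that we know, is Theorem~B of Campos and Samotij~\cite{cs}. Let $Q$ be a sparse random set of vertices. Their construction can be read as adding a vertex to the fingerprint $S$ whenever this noticeably lowers the probability that $S\cup Q$ is independent. The analysis takes place in the hard-core model, where one conditions on this event. It needs an inequality which bounds the probability of a decreasing event from below in terms of a conditional expected size~\cite[Proposition~2.2]{cs}. Janson's inequality is then used to compare the resulting exponentially small probability with the number of edges in the container.

\subsection{The new proof}

We keep the idea of Campos and Samotij of judging $S$ by a statistic of $S\cup Q$, but use a different statistic:
$$
\Phi(S):=\EE\big[\text{least number of vertices whose deletion makes $S\cup Q$ independent}\big].
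$$
Two observations now suffice. If $S$ is independent then one can simply delete $Q$, so $\Phi(S)\le\EE|Q|$. Hence every independent set has a small subset $S$ such that none of its other vertices raises $\Phi(S)$ by much. On the other hand, a vertex which hardly raises $\Phi(S)$ is rarely among those deleted. So the set of all such vertices meets $Q$ in an almost independent set, and by Cauchy--Schwarz it spans few edges.

The hard-core model, the inequality for decreasing events and Janson's inequality all disappear, and only first and second moments under a product measure remain. This argument, given in Section~\ref{contsec}, is the new part of the paper. (The elementary inequality behind the second observation is familiar as the self-bounding property of the independence number~\cite{blm}, and we use it through a pivotality computation as in the Margulis--Russo formula.)

In Section~\ref{ramsec} we deduce Theorem~\ref{main}. That deduction is a condensed form of the one in~\cite{hst}, which in turn is close to arguments in~\cite{bms,st} and of Nenadov and Steger~\cite{ns}. We prove each of its steps in full.

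\section{Notation}

All hypergraphs are finite and their edges are non-empty. For a hypergraph $\HH$ and a set $X$ of vertices, $\HH[X]$ consists of the edges inside $X$, and $X$ is \emph{independent} if there are none. The largest number of edges through a set of $j$ vertices is $\Delta_j(\HH)$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$, and $x=a\pm b$ means $|x-a|\le b$. The random set $V_p$ contains each element of $V$ independently with probability $p$.

Chernoff's inequality is needed in the following form; see~\cite[Theorem~2.1]{jlr}.

\begin{proposition}\label{chernoff}
If $A\subseteq V$, $|V|=N$ and $0<\gamma\le1$, then
$$
\PP\Big[\big||A\cap V_p|-p|A|\big|\ge\gamma pN\Big]\le2\exp(-\gamma^2pN/3).
$$
\end{proposition}

\section{Container results from minimum transversals}\label{contsec}

In this section $\HH$ is a hypergraph on a set $V$ of $N$ vertices. A \emph{transversal} of $X\subseteq V$ is a set $D\subseteq X$ which meets every edge of $\HH[X]$, and $\tau(X)$ is the least size of a transversal of $X$. Clearly $\tau$ is increasing. Whenever we pick a minimum transversal, ties are broken by an arbitrary fixed rule.

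The key lemma makes no assumption on $\HH$.

\begin{lemma}\label{key}
Let $\eta>0$, $0<q\le1/2$ and $Q:=V_q$. One can assign a set $f(S)\subseteq V\setminus S$ to each $S\subseteq V$ so that:
\begin{itemize}
\item[(i)] every independent set $I$ satisfies $S\subseteq I\subseteq S\cup f(S)$ for some $S$ with $|S|\le qN/\eta$;
\item[(ii)] $\EE\,\tau(Q\cap f(S))\le2\eta qN$ for every $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Define
$$
\Phi(S):=\EE\,\tau(S\cup Q)\qquad\text{and}\qquad f(S):=\{v\in V\setminus S:\ \Phi(S+v)<\Phi(S)+\eta\}.
$$

For (i), let $S$ be a maximal subset of $I$ with $\Phi(S)\ge\eta|S|$; one exists, since the empty set satisfies this inequality. As $S$ is independent, $Q$ is a transversal of $S\cup Q$, and so $\eta|S|\le\Phi(S)\le qN$. If $v\in I\setminus S$, then maximality gives $\Phi(S+v)<\eta|S|+\eta\le\Phi(S)+\eta$, so $v\in f(S)$.

For (ii), let $D$ be a minimum transversal of $S\cup Q$. Then $D\cap f(S)$ is a transversal of $Q\cap f(S)$, so it is enough to show that $\PP[v\in D]\le2\eta q$ for each $v\in f(S)$. Put
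$$
X:=(S\cup Q)-v\qquad\text{and}\qquad Y:=\tau(X+v)-\tau(X)\ge0,
$$
and note that $Y$ is independent of the event $v\in Q$. Adding $v$ to $S$ raises $\tau(S\cup Q)$ by $Y$ if $v\notin Q$, and has no effect otherwise. Therefore
$$
(1-q)\,\EE Y=\Phi(S+v)-\Phi(S)<\eta .
$$
If $v\in D$, then $v\in Q$, and also $Y\ge1$ because $D-v$ is a transversal of $X$. Hence $\PP[v\in D]\le q\,\EE Y\le2\eta q$.
\end{proof}

Under the usual degree conditions, property (ii) forces $f(S)$ to span few edges.

\begin{theorem}\label{cont}
Let $c,\eps>0$ and $0<q\le1/2$. Suppose that $\HH$ is $\ell$-uniform and
\begin{equation}\label{deg}
\Delta_j(\HH)\le c\,q^{j-1}\frac{e(\HH)}{N}\qquad\text{for all }j\in[\ell].
\end{equation}
Then one can assign a set $f(S)\subseteq V\setminus S$ to each $S\subseteq V$ so that:
\begin{itemize}
\item[(i)] every independent set $I$ satisfies $S\subseteq I\subseteq S\cup f(S)$ for some $S$ with $|S|\le c\ell2^\ell\eps^{-2}qN$;
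\item[(ii)] $e(\HH[f(S)])\le\eps\,e(\HH)$ for every $S$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $Q$ and $f$ from Lemma~\ref{key} with $\eta:=\eps^2/(c\ell2^\ell)$, so that (i) holds. Let $\mu:=q^\ell e(\HH)$, and let $Z_v$ be the number of edges of $\HH[Q]$ containing $v$. By~\eqref{deg},
$$
\EE\sum_{v\in V}Z_v^2=\sum_{A,B\in E(\HH)}|A\cap B|\,q^{2\ell-|A\cap B|}\le e(\HH)\sum_{j=1}^{\ell}j\binom\ell j\Delta_j(\HH)\,q^{2\ell-j}\le c\ell2^{\ell-1}\frac{\mu^2}{qN}.
$$
Fix $S$ and let $T$ be a minimum transversal of $Q\cap f(S)$, so $\EE|T|\le2\eta qN$. Every edge inside $Q\cap f(S)$ meets $T$. Thus, by Cauchy--Schwarz,
$$
q^\ell e(\HH[f(S)])=\EE\,e(\HH[Q\cap f(S)])\le\EE\sum_{v\in T}Z_v\le\Big(\EE|T|\cdot\EE\sum_{v\in V}Z_v^2\Big)^{1/2}\le\eps\mu .
$$
Dividing by $q^\ell$ gives (ii).
\end{proof}

Theorem~\ref{cont} is the general container theorem~\cite[Theorem~2.2]{bms} with an explicit constant. (To match the statement there, replace $\eps$ by $\eps/2$; when $q>1/2$, take $S=I$ and $f(S)=\emptyset$.) It can therefore also serve as the container input for the enumeration and Rado-type results of~\cite{hst}, which we do not discuss further.

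\section{Application to Ramsey properties of random hypergraphs}\label{ramsec}

Fix $H_1,\dots,H_r$ as in Theorem~\ref{main}, and write \emph{Ramsey} for $(H_1,\dots,H_r)$-Ramsey. Let
$$
h:=\max_i v(H_i),\qquad V:=\binom{[n]}{k},\qquad N:=\binom nk,\qquad q:=n^{-1/m_k(H_1)},
$$
where $n\ge h$. We identify $k$-graphs on $[n]$ with subsets of $V$. For $A\subseteq V$, let $t_i(A)$ be the probability that a uniformly random injection $V(H_i)\to[n]$ is an \emph{embedding} of $H_i$ in $A$, that is, sends every edge of $H_i$ to an edge of $A$. Finally, put $\pi_s:=\ex^r(s;H_1,\dots,H_r)/\binom sk$.

\subsection{Supersaturation}\label{supersec}

The next lemma is the averaging argument of Katona, Nemetz and Simonovits~\cite{kns} and of Erd\H{o}s and Simonovits~\cite{es}, applied to $r$ colours as in~\cite{hst}.

\begin{lemma}\label{super}
If $n\ge s\ge h$ and $A_1,\dots,A_r\subseteq V$, then
$$
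\frac{|A_1\cup\dots\cup A_r|}{N}\le\pi_s+s^h\sum_{i=1}^rt_i(A_i).
$$
\end{lemma}

\begin{proof}
Let $A:=\bigcup_iA_i$ and let $U$ be a uniformly random $s$-subset of $[n]$. The left-hand side is the expected edge density of $A[U]$. The expected number of embeddings of $H_i$ in $A_i[U]$ is at most $s^ht_i(A_i)$, so this bounds the probability that there is one. If there is none for any $i$, then $A[U]$ is not Ramsey and has density at most $\pi_s$. Otherwise its density is at most $1$.
\end{proof}

Taking the $A_i$ to be the $H_i$-free classes of a largest non-Ramsey $k$-graph on $[n]$ shows that $\pi_n\le\pi_s$. So the sequence $(\pi_s)_{s\ge h}$ is non-increasing, and its limit $\pi:=\pi(H_1,\dots,H_r)$ exists.

\subsection{Containers for hypergraphs which are not Ramsey}

Let $\HH_i$ be the $e(H_i)$-uniform hypergraph on $V$ whose edges are the edge sets of the copies of $H_i$. By symmetry, a uniformly random injection $V(H_i)\to[n]$ sends $E(H_i)$ to a uniformly random edge of $\HH_i$. In particular, $t_i(A)=e(\HH_i[A])/e(\HH_i)$. The following degree estimate is standard; compare~\cite[Proposition~7.3]{bms}.

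\begin{proposition}\label{codeg}
Each $\HH_i$ satisfies~\eqref{deg} with $c=h^h$.
\end{proposition}

\begin{proof}
Let $J$ be a $j$-subset of an edge of $\HH_i$, and suppose that the $k$-sets in $J$ cover $u$ points of $[n]$. Then $J$ forms a copy of a subgraph of $H_i$, so $u\le h$ and
$$
j-1\le m_k(H_i)(u-k)\le m_k(H_1)(u-k).
$$
(If $j=1$ then all three terms vanish.) Thus $n^{-(u-k)}\le q^{j-1}$. A random edge of $\HH_i$ contains $J$ only if the image of the random injection contains all $u$ points, and this has probability at most
\[
(h/n)^u\le h^hn^{-k}q^{j-1}\le h^hq^{j-1}/N.\qedhere
\]
\end{proof}

A \emph{coloured set} is a tuple $\mathbf S=(S_1,\dots,S_r)$ of disjoint subsets of $V$. We write $S$ for its union.

\begin{theorem}\label{ramcont}
For every $\gamma>0$ there is $K>0$ such that, for all large $n$, one can assign a set $F(\mathbf S)\subseteq V\setminus S$ to each coloured set $\mathbf S$ so that:
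\begin{itemize}
\item[(i)] every non-Ramsey $I\subseteq V$ satisfies $S\subseteq I\subseteq S\cup F(\mathbf S)$ for some $\mathbf S$ with $|S|\le KqN$;
\item[(ii)] $|F(\mathbf S)|\le(\pi+\gamma)N$ for every $\mathbf S$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $s\ge h$ with $\pi_s\le\pi+\gamma/2$, put $\eps:=\gamma/(2rs^h)$, and let $n\ge s$ be so large that $q\le1/2$. By Proposition~\ref{codeg} we may apply Theorem~\ref{cont} to each $\HH_i$, obtaining a function $f_i$. Set
$$
F(\mathbf S):=\big(f_1(S_1)\cup\dots\cup f_r(S_r)\big)\setminus S .
$$
Since $t_i(f_i(S_i))\le\eps$ for each $i$, Lemma~\ref{super} gives (ii). For (i), split $I$ into classes $I_1,\dots,I_r$ with $I_i$ independent in $\HH_i$, and let $S_i\subseteq I_i$ be given by Theorem~\ref{cont}(i). We may take $K:=h^h\eps^{-2}\sum_ie(H_i)2^{e(H_i)}$.
\end{proof}

\subsection{The resilience of the random hypergraph}

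It remains to take a union bound.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\delta\le1$. Put $\gamma:=\delta/8$ and take $K$ and $F$ from Theorem~\ref{ramcont}. Choose $0<\theta\le\gamma$ so small that $\theta(r+\ln(1/\theta))\le\gamma^2/6$, and set $C:=K/\theta$. Let $n$ be large, $p>Cq$ and $G:=V_p$. If $\alpha$ denotes the largest number of edges in a non-Ramsey subgraph of $G$, then the resilience of $G$ is $|G|-\alpha$. So we must show that $\alpha=(\pi\pm\delta)|G|$ with high probability.

Suppose that $\alpha\ge(\pi+3\gamma)pN$. By Theorem~\ref{ramcont}(i) there is a coloured set $\mathbf S$ with $|S|\le\theta pN\le\gamma pN$ such that
$$
S\subseteq G\qquad\text{and}\qquad|G\cap F(\mathbf S)|\ge(\pi+2\gamma)pN .
$$
For fixed $\mathbf S$ these two events are independent, because $F(\mathbf S)$ is disjoint from $S$. The first has probability $p^{|S|}$. The second has probability at most $2\exp(-\gamma^2pN/3)$, by Theorem~\ref{ramcont}(ii) and Proposition~\ref{chernoff}. Each set $S$ is the union of exactly $r^{|S|}$ coloured sets, and
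$$
\sum_{S\subseteq V,\ |S|\le\theta pN}(rp)^{|S|}\le\theta^{-\theta pN}\sum_{S\subseteq V}(\theta rp)^{|S|}=\theta^{-\theta pN}(1+\theta rp)^N\le\exp(\gamma^2pN/6).
$$
Hence $\PP[\alpha\ge(\pi+3\gamma)pN]\le2\exp(-\gamma^2pN/6)$.

In the other direction, fix a non-Ramsey $G^*\subseteq V$ with $\pi_nN\ge\pi N$ edges. By Proposition~\ref{chernoff}, with probability at least $1-4\exp(-\gamma^2pN/3)$ we have both
$$
\alpha\ge|G\cap G^*|\ge(\pi-\gamma)pN\qquad\text{and}\qquad|G|=(1\pm\gamma)pN .
$$
Altogether, with probability at least $1-6\exp(-\gamma^2pN/6)$,
$$
\big|\alpha-\pi|G|\big|\le4\gamma pN\le8\gamma|G|=\delta|G| .
$$
Finally, $H_1$ has two intersecting edges, which cover at most $2k-1$ vertices. Therefore $m_k(H_1)\ge1/(k-1)$, so $pN\ge Cn^{1-k}\binom nk\to\infty$ and the probability above tends to $1$.
\end{proof}

\end{document}
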